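\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
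\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Smooth objects on the analytic de Rham stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth (or suave) objects in the six functor formalism of analytic $D$-modules. On a smooth rigid space they are the complexes of coadmissible $\Dcap$-modules that are locally bounded at each Banach level. This proves a conjecture of Rodr\'iguez Camargo. The description extends to every morphism locally of solid finite presentation with nuclear target, and it can fail for other targets. We also remove the smoothness hypothesis from the comparison between the algebraic and analytic de Rham stacks of a rigid space.
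\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Let $K$ be a complete non-archimedean extension of $\Qp$ and let $X$ be a smooth rigid space over $K$. There are two theories of differential equations of infinite order on $X$. The first, due to Ardakov and Wadsley \cite{AW}, is ring theoretic. If $X=\Spa A$ has \'etale coordinates with dual derivations $\partial_1,\dots,\partial_d$, one forms for large $n$ the Banach algebras
\begin{equation}\label{eq:Dn}
D_n=A\langle p^n\partial_1,\dots,p^n\partial_d\rangle .
\end{equation}
A coadmissible module over $\Dcap(X)=\varprojlim_n D_n$ is a compatible system of finitely generated $D_n$-modules. The corresponding derived objects are Bode's $\mathcal C$-complexes \cite{Bode}. By \cite{Soor} they form the category $\varprojlim_n\Coh(D_n)$, where $\Coh$ denotes bounded complexes with finitely generated homology.

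The second theory, due to Rodr\'iguez Camargo \cite{RC}, is geometric. Its objects are all solid quasi-coherent sheaves on the analytic de Rham stack $X_{dR}$. The main theorem \cite[Theorem 1.0.12]{RC} provides six functors for morphisms locally of solid finite presentation. For a solid smooth morphism it shows moreover that the unit object satisfies Poincar\'e duality, and that analytic $D$-modules embed fully faithfully in algebraic ones. We strengthen this theorem in two directions. We find all the coefficients that satisfy Poincar\'e duality, for morphisms that need not be smooth, and we prove the embedding for singular rigid spaces.

The coefficients in question are the \emph{smooth} objects, called suave in \cite{HM}. For $f\colon Z\to S$, an object $N$ on $Z$ is smooth if it has a dual $\bD N$ such that $f_!(N\otimes-)$ is left adjoint to $\bD N\otimes f^*$ at the level of kernels. In \cite[\S5.2]{RC} it is conjectured that the smooth objects on $X_{dR}$ are precisely the coadmissible $\Dcap$-modules. As smooth objects form a stable category, this is to be read in the derived sense.

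The closest earlier work is due to Soor \cite{Soor}. On a bornological analogue of $X_{dR}$ he recovers $\Dcap$ from the descent monad and embeds the $\mathcal C$-complexes fully faithfully in quasi-coherent sheaves. He leaves open whether the image consists of smooth objects. The paper \cite{ABLRS} proves strong descent theorems for a variant of $X_{dR}$ and announces a comparison with $\Dcap$-modules as forthcoming. To our knowledge neither inclusion in the conjecture was known. We prove both, in the solid formalism in which the conjecture was made.

\subsection*{Overview of the paper}

Section \ref{s:prelim} contains recollections and a formal criterion for smoothness. Sections \ref{s:level} and \ref{s:smooth} classify the smooth objects, and Section \ref{s:sing} treats singular spaces. We write $\Sm(Z/S)$ for the category of smooth objects of $Z\to S$.

\subsubsection*{\S\ref{s:level} De Rham stacks of finite level}
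We allow any \emph{nuclear} derived Tate adic space over $\Qp$ as a base. All analytic adic spaces over $\Qp$ and all derived rigid spaces are nuclear. A solid smooth morphism with nuclear target is locally a \emph{chart} $X\to S$, that is, an affinoid morphism with suitable \'etale coordinates (Definition \ref{def:chart}). For a chart we approximate $X_{dR,S}$ by quotients $X/H_n$, where $H_n$ is a divided power neighbourhood of the origin whose ring of functions is a compact object. The pushforward of the unit of $X$ to $X/H_n$ has an endomorphism ring $D_n$. It is given by \eqref{eq:Dn} when the chart consists of Banach algebras.

\subsubsection*{\S\ref{s:smooth} Smooth objects and coadmissible modules}
Our main result is the following.

\begin{theorem}\label{thm:A}
Let $X\to S$ be a chart and let $h\colon X\to X_{dR,S}$ be the natural map. There is an equivalence of stable $\infty$-categories
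\[
\Sm(X_{dR,S}/S)\xrightarrow{\ \sim\ }\varprojlim_n\Perf(D_n),\qquad N\mapsto (M_n)_n,
\]
under which $\Gamma(X,h^!N)=\varprojlim_n M_n$.
\end{theorem}

Over a field this yields the conjecture. Call an affinoid \emph{small} if it has an \'etale map to a polydisc.

\begin{theorem}\label{thm:B}
Let $X$ be a smooth rigid space over $K$.
\begin{enumerate}
\item If $X$ is a small affinoid, then $\Sm(X_{dR}/K)$ is equivalent to the category $\varprojlim_n\Coh(D_n)$ of $\mathcal C$-complexes.
\item For $N\in\Sm(X_{dR}/K)$, the rule $U\mapsto\pi_i\Gamma(U,h^!N)$ on small affinoids defines a coadmissible right $\Dcap_X$-module $\mathcal H_i(N)$. The $\mathcal H_i$ are the homology functors of a $t$-structure on $\Sm(X_{dR}/K)$, and $\mathcal H_0$ is an equivalence between its heart and the category of all coadmissible right $\Dcap_X$-modules.
\end{enumerate}
\end{theorem}

The classification extends to morphisms that are not smooth.

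\begin{theorem}\label{thm:C}
Let $f\colon X\to Y$ be locally of solid finite presentation, with $Y$ nuclear.
\begin{enumerate}
\item Locally on $X$ and $Y$, choose a Zariski closed immersion of $X$ in a polydisc $\DD^d_Y$, defined on $\pi_0$ by finitely many equations. Then pushforward identifies $\Sm(X_{dR,Y}/Y)$ with the full subcategory of objects of $\varprojlim_n\Perf(D_n(\DD^d_Y))$ supported on $X$.
\item If $f$ is a morphism of rigid spaces over $K$, an object on $X_{dR}$ is smooth over $Y_{dR}$ if and only if its pullback to $X_{dR,Y}$ is smooth over $Y$.
\end{enumerate}
\end{theorem}

Some hypothesis on the base is necessary. Over $\Zp[[t]][1/p]$ the description by perfect complexes is false, already for the identity morphism (Example \ref{ex:counter}).

\subsubsection*{\S\ref{s:sing} Singular rigid spaces}
The last result extends part (7) of \cite[Theorem 1.0.12]{RC}, and the comparison of cohomologies in part (8), to all rigid spaces. It also extends part (5), except for the invertibility of the dualizing complex.

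\begin{theorem}\label{thm:D}
Let $X$ be any rigid space over $K$ and let $g\colon X^{\alg}_{dR}\to X_{dR}$ be the natural map.
\begin{enumerate}
\item The unit of $X_{dR}$ is smooth over $K$.
\item The map $g$ admits $!$-functors, $g_*$ satisfies the projection formula, and $1\to g_*1$ is an equivalence. Hence $g^*$ is fully faithful, and $\Gamma(X_{dR},N)=\Gamma(X_{dR}^{\alg},g^*N)$ for all $N$.
\end{enumerate}
\end{theorem}

\subsection*{Notations and conventions}
We use the Tate stacks over $\Qp$ and the six functors of \cite{RC}, and write $\Mod(Z)$ for the solid quasi-coherent sheaves on $Z$. All functors are derived, $\Hom$ is the mapping complex, and indexing is homological. The thick subcategory generated by $G$ is $\langle G\rangle$. For an abstract $\mathbb E_1$-ring $D$, the category $\Perf(D)$ consists of perfect right modules. We omit pullbacks from the base inside tensor products and internal Homs, and write $W^\vee=\iHom(W,1)$. The solid closed unit polydisc over $S$ is $\DD^d_S$. A rigid space is an adic space locally of finite type over $\Spa(K,\cO_K)$, and its de Rham stacks are taken relative to $K$.

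\section{Preliminaries}\label{s:prelim}

\subsection{Smooth objects}

Let $f\colon Z\to S$ admit $!$-functors. Let $p_1,p_2$ be the projections of $Z\times_SZ$ and $\Delta$ the diagonal. Put $\bD G=\iHom(G,f^!1)$. For $G,N\in\Mod(Z)$, evaluation gives a natural map
\[
\eta_{G,N}\colon p_1^*\bD G\otimes p_2^*N\longrightarrow\iHom(p_1^*G,p_2^!N).
\]
We need the following facts, with references to \cite{RC}.
\begin{itemize}
\item[(S1)] $G$ is smooth if and only if $\eta_{G,G}$ is an equivalence. In that case $\eta_{G,N}$ is an equivalence for all $N$, the object $\bD G$ is smooth, $\bD\bD G=G$, and $\iHom(G,f^!W)=\bD G\otimes W$ for $W\in\Mod(S)$ (Proposition 3.1.11). In particular $\Sm(Z/S)$ is thick.
\item[(S2)] Smoothness is stable under base change. It can be checked on a $\mathscr D$-cover of $S$ and on an open cover of $Z$ (Propositions 3.1.14 and 3.1.24).
\item[(S3)] If $\rho$ is co-smooth, then $\rho_*$ differs from $\rho_!$ by an invertible twist on the source. So it preserves colimits and satisfies base change and the projection formula. It also preserves smooth objects (Proposition 3.1.30). Co-smoothness can be checked on a descendable $\mathscr D$-cover of the source (Corollary 3.1.26).
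\end{itemize}

The next lemma uses a resolution of the diagonal, as in the theory of smooth dg categories \cite{TV}.

\begin{lemma}\label{lem:crit}
Suppose that $E\in\Sm(Z/S)$ and $\Delta_!1\in\langle p_1^*E\otimes p_2^*E\rangle$. Let $N\in\Mod(Z)$.
\begin{enumerate}
\item We have $N\in\langle E\otimes f_!(N\otimes E)\rangle$.
\item $N$ is smooth if and only if the natural map $\theta_{W,N}\colon W^\vee\otimes N\to\iHom(W,N)$ is an equivalence for every $W\in\Mod(S)$, where $W^\vee$ is formed on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the exact functor $p_{2!}(p_1^*N\otimes-)$. It sends $\Delta_!1$ to $N$ and $p_1^*E\otimes p_2^*E$ to $E\otimes f_!(N\otimes E)$.

If $N$ is smooth, then (S1) for $\bD N$ identifies $\theta_{W,N}$ with
\[
W^\vee\otimes N=\iHom(\bD N,f^!W^\vee)=\iHom(\bD N\otimes W,f^!1)=\iHom(W,N).
\]
Conversely, suppose that all $\theta_{W,N}$ are equivalences, and let $G=E\otimes W$. Since $\bD E$ is smooth, we have just seen that $\bD G=\iHom(W,\bD E)=W^\vee\otimes\bD E$. Under this identification $\eta_{G,N}$ is the composite
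\[
p_1^*\bD E\otimes p_2^*(W^\vee\otimes N)\xrightarrow{\ \theta\ }p_1^*\bD E\otimes p_2^*\iHom(W,N)\xrightarrow{\ \eta\ }\iHom(p_1^*E,p_2^!\iHom(W,N)),
\]
whose target is $\iHom(p_1^*G,p_2^!N)$. Indeed, both maps are adjoint to the one given by the evaluations of $E$ and of $W$. The second arrow is an equivalence because $E$ is smooth. Thus $\eta_{G,N}$ is an equivalence for all $G=E\otimes W$. By (1) it is an equivalence for $G=N$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $i\colon Z'\to Z$ be a cohomologically proper monomorphism. Then $N\in\Mod(Z')$ is smooth over $S$ if and only if $i_*N$ is.
\end{lemma}

\begin{proof}
In the $2$-category of kernels over $S$, the morphism $i^*$ is left adjoint to $i_*=i_!$. The counit is invertible since $i$ is a monomorphism, so $i^*$ is a reflective localization. By definition $N$ is smooth if it is a left adjoint as a morphism $Z'\to S$. The morphism $Z\to S$ given by $i_*N$ is $N\circ i^*$, which is a left adjoint if $N$ is. Conversely, a right adjoint $R$ of $N\circ i^*$ takes local values, that is, $R=i_*i^*R$. Then $i^*R$ is right adjoint to $N$.
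\end{proof}

\subsection{Nuclear rings and charts}

Let $\cV$ be the derived category of solid $\Qp$-vector spaces. We refer to \cite[\S3]{RJRC} and \cite[Lecture XIII]{CS20} for the following facts. The category $\cV$ is generated by the \emph{Smith spaces} $Q=(\prod_I\Zp)[1/p]$. They are compact projective and stable under tensor products, so $\iHom(Q,-)$ is $t$-exact and preserves colimits. Their duals $Q^\vee$ are the Banach spaces, on which $\otimes$ is the completed tensor product. We put $\ell=(\prod_{\mathbb N}\Zp)[1/p]$ and $c_0=\ell^\vee$. A map from $\ell$ to a Banach space is a null sequence, and every map from a Smith space to a Banach space factors through $\ell$.

An object $V\in\cV$ is \emph{nuclear} if $Q^\vee\otimes V\to\iHom(Q,V)$ is an equivalence for all Smith spaces $Q$. Nuclear objects include the Banach spaces. They are stable under colimits, shifts, retracts and tensor products with Banach spaces.

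A bounded affinoid $\Qp$-algebra $\cR$ is \emph{nuclear} if its underlying object $\underline\cR\in\cV$ is. In that case $Q^\vee\otimes\underline\cR=\iHom(Q,\underline\cR)$ is nuclear and $\cR$-complete. The solid Tate algebra $\cR\langle t\rangle_\square$ has underlying object $\iHom(\ell,\underline\cR)=\Qp\langle t\rangle\otimes\underline\cR$, so $\cR$-algebras of solid finite presentation are nuclear. A derived Tate adic space is nuclear if it has an open cover by spectra of nuclear rings.

\begin{definition}\label{def:chart}
A \emph{Banach chart} is a diagram $X_0\to\DD^d_{S_0}\to S_0$ in which $X_0$ and $S_0$ are the analytic spectra of complete Tate Huber pairs over $\Qp$ and the first map is standard solid \'etale. A \emph{chart} is a morphism $X=\AnSpec\cA\to S=\AnSpec\cR$, with $\cR$ nuclear, presented as the base change of a Banach chart along a map $S\to S_0$.
\end{definition}

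By \cite[Theorem 3.5.6]{RC}, a solid smooth morphism with nuclear target is a chart locally in the analytic topology. We also need the following form of \cite[Lemma 3.5.14]{RC}.

\begin{lemma}\label{lem:lift}
Let $\cR$ be a bounded affinoid $\Qp$-algebra. Every element of $\pi_0(c_0\otimes\underline\cR)(*)$ comes from $c_0\otimes\Qp\langle U_1,U_2,\dots\rangle$ along some ring map $\Qp\langle U_1,U_2,\dots\rangle\to\underline\cR$.
\end{lemma}

\begin{proof}
The element comes from $c_0\otimes\mathbb Q_{p,\square}[T]$ for a map $T\to\underline\cR$ with $T$ profinite. As $\cR$ is bounded, after rescaling this map extends to the $p$-completed symmetric algebra $\Sigma$ of $\mathbb Z_{p,\square}[T]$. An element of $c_0\otimes\mathbb Q_{p,\square}[T]$ has the form $\sum_i\nu_ie_i\otimes\mu_i$, with $\nu_i\to0$ in $\Qp$ and $\mu_i\in\mathbb Z_{p,\square}[T]$. Send $U_i$ to $\mu_i\in\Sigma$.
\end{proof}

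\section{De Rham stacks of finite level}\label{s:level}

In this section we fix a chart $X\to S$ of relative dimension $d$. We write the category of analytic $D$-modules as a limit of simpler categories, and we show that smoothness can be tested in each of them.

\subsection{Construction of the stacks}

\begin{construction}
For $n\geq0$ and variables $\epsilon_1,\dots,\epsilon_d$, put
\[
C_n=\Big(\prod_{\alpha\in\mathbb N^d}\Zp\cdot\frac{\epsilon^\alpha}{p^{n|\alpha|}\,\alpha!}\Big)[1/p],\qquad C_\infty=\varinjlim_nC_n .
\]
For $n<\infty$ the ring $C_n$ is a Smith space, and it is bounded by \cite[Lemma 2.6.13]{RC}. The inclusions $\Qp\langle\epsilon/p^n\rangle\subset C_n\subset\Qp\langle\epsilon/p^{n+2}\rangle$ show that $C_\infty=\Qp\{\epsilon\}^\dagger$. Each $C_n$ is a Hopf algebra with the $\epsilon_i$ primitive. Let $H_n=\AnSpec C_n$, with the analytic structure induced from $\mathbb Q_{p,\square}$. Then $H_\infty=(\GG_a^\dagger)^d$. For $n<\infty$, the group $H_n$ is a rescaled $p$-adic form of the solid divided power group that occurs in the Cartier duality of \cite{RC25}.

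Let $A_0=\cO(X_0)$, and let $\partial_1,\dots,\partial_d$ be the commuting continuous derivations of $A_0$ over $S_0$ dual to the coordinates. Choose $n_0$ so large that the Taylor expansion
\[
\tau(a)=\sum_\alpha\partial^\alpha(a)\,\epsilon^\alpha/\alpha!
\]
defines a continuous map $A_0\to A_0\langle\epsilon/p^{n_0}\rangle$, and that $\tau(t)-t$ is topologically nilpotent for each of the finitely many variables $t$ in the presentation of $A_0$ over $S_0$. Then $\tau$ is a map of analytic rings. It defines an action of $\AnSpec\Qp\langle\epsilon/p^{n_0}\rangle_\square$ on $X_0$, lifting the translation action on the polydisc. Since $\epsilon_i/p^{n}$ is topologically nilpotent in $C_n$, we obtain compatible actions of the $H_n$ on $X$. For $n_0\leq n\leq m\leq\infty$ we put $Z_n=X/H_n$ and write
\[
h_n\colon X\to Z_n,\qquad f_n\colon Z_n\to S,\qquad\rho_{m,n}\colon Z_m\to Z_n,\qquad\rho_n=\rho_{\infty,n},\qquad E_n=h_{n*}1 .
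\]
\end{construction}

\begin{proposition}\label{prop:level}
Let $n_0\leq n\leq m\leq\infty$.
\begin{enumerate}
\item We have $Z_\infty=X_{dR,S}$.
\item We have $h_{n!}\simeq h_{n*}$ and $1\in\langle E_n\rangle$, so $h_n$ is a descendable $\mathscr D$-cover. The map $f_n$ admits $!$-functors and $E_n$ is smooth over $S$.
\item The pair $(Z_n,E_n)$ satisfies the hypothesis of Lemma \ref{lem:crit}.
\item The map $\rho_{m,n}$ is co-smooth, and $1\to\rho_{m,n*}1$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The de Rham stack of $H_\infty$ is a point, so $X\to X_{dR,S}$ factors through $Z_\infty$. The resulting map lies over the equivalence $\DD^d_S/H_\infty=(\DD^d_S)_{dR,S}$ of \cite[Lemma 5.2.8]{RC}. Its pullback to the cover $\DD^d_S$ is $X\to X_{dR,\DD^d_S}$. This is an equivalence because $X\to\DD^d_S$ is solid \'etale \cite[Propositions 1.0.5 and 5.2.3]{RC}.

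(2) The map $h_n$ is a base change of $e_n\colon *\to BH_n$. Since $H_n$ has the induced analytic structure, both maps are weakly cohomologically proper \cite[Lemma 3.1.21]{RC}. So they are co-smooth and $h_{n!}\simeq h_{n*}$. The object $e_{n*}1$ is the regular comodule $C_n$. The de Rham complex
\begin{equation}\label{eq:dR}
0\to\Qp\to C_n\to C_n\otimes{\textstyle\bigwedge^1}\Qp^d\to\cdots\to C_n\otimes{\textstyle\bigwedge^d}\Qp^d\to0
\end{equation}
is a complex of comodules, because the derivations $\partial/\partial\epsilon_i$ are translation invariant. For $n<\infty$ it is exact, since $p^n\partial/\partial\epsilon_i$ acts on the given basis as the shift in the $i$-th index. The case $n=\infty$ follows by taking colimits. Pulling back to $Z_n$ gives $1\in\langle E_n\rangle$.

The existence of $!$-functors is local on the source \cite[Theorem 3.1.7]{RC}. Composing with $h_n$ or $h_m$, we see that $f_n$, its diagonal and $\rho_{m,n}$ admit them. The unit of $X$ is smooth over $S$ by \cite[Theorem 1.0.4]{RC}, so $E_n$ is smooth by (S3).

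(3) The space $X\times_{\DD^d_S}X$ is the derived zero locus of $d$ functions on $X\times_SX$. The diagonal of a standard solid \'etale map is open and closed (cf.\ \cite[Lemma 3.6.11]{RC}). Hence $\Delta_{X*}1$ is a direct summand of a Koszul complex, and lies in $\langle1\rangle$. Therefore
\[
\Delta_!E_n=(h_n\times h_n)_!\Delta_{X*}1\in\langle(h_n\times h_n)_!1\rangle=\langle p_1^*E_n\otimes p_2^*E_n\rangle,
\]
and $\Delta_!1\in\langle\Delta_!E_n\rangle$ by (2).

(4) Co-smoothness follows from $\rho_{m,n}h_m=h_n$ and (S3). The same applies to $\rho\colon BH_m\to BH_n$, of which $\rho_{m,n}$ is a base change, so it suffices to treat $\rho$. The restriction $C_n\to C_m$ gives a map from the pullback of the resolution \eqref{eq:dR} of level $n$ to that of level $m$, extending the identity of $1$. Its adjoint is termwise the equivalence $e_{n*}1=\rho_*e_{m*}1$. Hence $1\to\rho_*1$ is an equivalence.
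\end{proof}

\subsection{Differential operators}

Let $n<\infty$. We define $D_n=\End(E_n)$. Since $\rho_{n+1,n*}E_{n+1}=E_n$, we have ring maps $D_{n+1}\to D_n$. By base change $h_n^*E_n=\cA\otimes C_n$. So for $V\in\cV$ and $F\in\Mod(X)$,
\begin{equation}\label{eq:adj}
\Hom(E_n\otimes V,h_{n*}F)=\Hom_{\cV}(C_n\otimes V,F).
\end{equation}
In particular $D_n$ underlies an algebra in $\cV$ whose underlying object is $C_n^\vee\otimes\underline\cA$. The following lemma is a finite level version of a computation in \cite{Soor}.

\begin{lemma}\label{lem:ring}
For a Banach chart with $A=\cO(X)$, the ring $D_n$ is the Banach algebra \eqref{eq:Dn}, and $D_{n+1}\to D_n$ is the inclusion.
\end{lemma}

\begin{proof}
The object $C_n^\vee\otimes A$ is a Banach space, so $D_n$ is a Banach algebra. The identification \eqref{eq:adj} sends $u\in D_n$ to the functional $c\mapsto(h_n^*u)(c)|_{\epsilon=0}$ on $C_n$.

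An element $a\in A$ acts on $E_n=h_{n*}1$, and its pullback to $X$ is multiplication by $\tau(a)$ on $A\otimes C_n$. The comodule map $\partial/\partial\epsilon_i$ also defines an endomorphism of $E_n$. Since $[\partial/\partial\epsilon_i,\tau(a)]=\tau(\partial_ia)$, we get a ring map $A[\partial_1,\dots,\partial_d]\to D_n$. It sends $a(p^n\partial)^\alpha$ to $a$ times the $\alpha$-th coordinate functional on $C_n$. These functionals are an orthonormal basis of $C_n^\vee$, which proves the first claim. The transition map is dual to $C_n\to C_{n+1}$, which proves the second.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
The functors $\rho_{n*}$ induce an equivalence
\[
\Mod(X_{dR,S})\xrightarrow{\ \sim\ }\varprojlim_{n_0\leq n<\infty}\Mod(Z_n),
\]
where the limit is taken along pushforwards. An object $N$ is smooth over $S$ if and only if every $\rho_{n*}N$ is.
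\end{proposition}

\begin{proof}
The functor has the left adjoint $(N_n)\mapsto\varinjlim_m\rho_m^*N_m$. By Proposition \ref{prop:level}(4) and the projection formula, $\rho_{m*}\rho_m^*$ is the identity. So $\rho_{n*}\rho_m^*N_m=N_n$ for $m\geq n$. As $\rho_{n*}$ preserves colimits, the unit is an equivalence.

For the counit, note that $N\in\langle N\otimes E_\infty\rangle$ and $N\otimes E_\infty=h_{\infty*}h_\infty^*N$. We may thus assume $N=h_{\infty*}F$, and we may check the claim after applying $h_\infty^*$. Let $a_n\colon X\times H_n\to X$ be the action. Then $h_\infty^*\rho_n^*\rho_{n*}N=h_n^*h_{n*}F$ is the $\cA$-module underlying
\[
a_n^*F=a_{n_0}^*F\otimes_{C_{n_0}}C_n .
\]
Since $C_\infty=\varinjlim C_n$, the colimit of these modules is $a_\infty^*F=h_\infty^*N$.

Finally, the projection formula and adjunction identify $\rho_{n*}\theta_{W,N}$ with $\theta_{W,\rho_{n*}N}$. The $\rho_{n*}$ are jointly conservative, so the last assertion follows from Lemma \ref{lem:crit}(2).
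\end{proof}

\section{Smooth objects and coadmissible modules}\label{s:smooth}

We first classify the smooth objects at a finite level, and then deduce Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\subsection{Smooth objects at finite level}

Fix a chart and an integer $n\geq n_0$. We write $E$, $h$, $f$ for $E_n$, $h_n$, $f_n$.

\begin{theorem}\label{thm:level}
We have $\Sm(Z_n/S)=\langle E\rangle$.
\end{theorem}

We shall see that a smooth object is both compact and nuclear, and conclude by Fredholm theory. The second step adapts the description of dualizable modules in \cite{And} and \cite[Lecture IX]{CS22}. Let $\Psi\colon\Mod(Z_n)\to\cV$ be the right adjoint of $V\mapsto E\otimes V$. By \eqref{eq:adj} we have $\Psi(h_*F)=\iHom(C_n,F)$.

\begin{lemma}\label{lem:psi}\leavevmode
\begin{enumerate}
\item $\Psi$ preserves colimits and is conservative. The objects $E\otimes Q$, for $Q$ a Smith space, are compact generators. They generate a $t$-structure for which $\Psi$ is $t$-exact.
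\item If $N$ is smooth, then $N$ is compact and $\Psi N$ is nuclear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $N\mapsto\Psi(N\otimes E)=\iHom(C_n,h^*N)$ preserves colimits because $C_n$ is a Smith space. Since $1\in\langle E\rangle$, so does $\Psi$. If $\Psi N=0$, then $\Hom(E\otimes W,N)=0$ for all $W\in\Mod(S)$, because $\Mod(S)$ is generated by the $\cR\otimes Q$. Lemma \ref{lem:crit}(1) then gives $N=0$. It follows that the $E\otimes Q$ are compact generators.

For the $t$-structure whose connective part they generate, $\Psi$ is left $t$-exact by adjunction. It is right $t$-exact because it preserves colimits and $\Psi(E\otimes Q)=\iHom(C_n,\cA\otimes Q)$ is connective.

(2) The functor $f_!(N\otimes-)$ preserves compact objects, since its right adjoint $\bD N\otimes f^*$ preserves colimits. So $f_!(N\otimes E)$ lies in the thick subcategory generated by the $\cR\otimes Q$. By Lemma \ref{lem:crit}(1), $N$ is compact. For the same reason $W=f_!(\bD N\otimes E)$ is compact. Now $\Psi N$ is the object of $\cV$ underlying
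\[
f_*\iHom(E,N)=f_*\iHom(E\otimes\bD N,f^!1)=W^\vee .
\]
It therefore lies in the thick subcategory generated by the nuclear objects $\iHom(Q,\underline\cR)$.
\end{proof}

\begin{lemma}\label{lem:fred}
Let $Q$ be a Smith space and $P=E\otimes Q$. Let $u\colon P\to P$ be a map whose adjoint $Q\to\Psi P$ is given by a class in $\pi_0(Q^\vee\otimes\Psi P)(*)$. Then $\cofib(1-u)\in\langle E\rangle$.
\end{lemma}

\begin{proof}
We use twice that $\cofib(1-xy)\simeq\cofib(1-yx)$ for maps $x,y$ in opposite directions in a stable category. Both sides are the cofibre of $\left(\begin{smallmatrix}1&x\\y&1\end{smallmatrix}\right)$.

\textbf{Step 1. Reduction to $E\otimes c_0$.} The Banach space $Q^\vee$ is a quotient of a sum of copies of $\ell$, and $\Psi P$ is connective. So the class comes from $\pi_0(\ell\otimes\Psi P)(*)$ along a map $\ell\to Q^\vee$, that is, along a null sequence in $Q^\vee$. Write this sequence as $(\lambda_i^2b_i)$ with $\lambda_i\to0$ in $\Qp$ and $b_i\to0$ in $Q^\vee$. Let $\lambda$ be the diagonal operator $(\lambda_i)$ on $c_0$. The $b_i$ define a map $b\colon Q\to c_0$, and the lifted class defines a map $a\colon E\otimes c_0\to P$. Then $u$ is the composite
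\[
P\xrightarrow{\ b\ }E\otimes c_0\xrightarrow{\ \lambda^2\ }E\otimes c_0\xrightarrow{\ a\ }P .
\]
Hence $\cofib(1-u)\simeq\cofib(1-\lambda w)$, where $w=ba\lambda$. The operator $\lambda$ factors through the inclusion $\iota\colon c_0\to\ell$, so $w=w'\iota$ for a map $w'\colon E\otimes\ell\to E\otimes c_0$. We show that $\cofib(1-\lambda w'\iota)\in\langle E\rangle$ for any such $w'$.

\textbf{Step 2. Reduction to a Banach chart.} By \eqref{eq:adj} and the nuclearity of $\cA$, the homotopy class of $w'$ is an element of
\[
\pi_0\Hom_{\cV}(C_n\otimes\ell,c_0\otimes\underline\cA)=\pi_0(B\otimes\underline\cA)(*),\qquad B=C_n^\vee\otimes c_0\otimes c_0 .
\]
This identification is compatible with base change of charts. There is a map $\Qp\langle t\rangle\otimes\underline\cR\to\underline\cA$, surjective on $\pi_0$, where $t$ denotes the variables of the presentation. Lift $w'$ to $B\otimes\Qp\langle t\rangle\otimes\underline\cR$. Since $B\otimes\Qp\langle t\rangle\cong c_0$, Lemma \ref{lem:lift} shows that $w'$ is pulled back from the Banach chart obtained from $X_0\to S_0$ by tensoring with $\Qp\langle U_1,U_2,\dots\rangle$. Pullback preserves $E$, $\lambda$ and $\iota$. We may therefore assume that our chart is a Banach chart.

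\textbf{Step 3. The Banach case.} Now $\Psi(E\otimes c_0)=c_0\otimes D_n$ is a Banach space, and $\Psi(w)$ is a bounded operator. Write $\lambda=\lambda_{\leq r}+\lambda_{>r}$, where $\lambda_{\leq r}$ consists of the first $r$ entries. For large $r$ the operator $\Psi(\lambda_{>r}w)$ has norm less than $1$. Since $\Psi$ is conservative, $\sigma=1-\lambda_{>r}w$ is invertible. We have
\[
1-\lambda w=(1-\lambda_{\leq r}w\sigma^{-1})\sigma ,
\]
and $\lambda_{\leq r}$ factors through $E^r$. So $\cofib(1-\lambda w)$ is the cofibre of an endomorphism of $E^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Since $E$ is smooth, $\langle E\rangle\subset\Sm(Z_n/S)$. Conversely let $N$ be smooth. By Lemma \ref{lem:psi} it lies in the thick subcategory generated by the $E\otimes Q$. Thus it is bounded below, and we may assume that it is connective. For the same reason there is an integer $k$ such that every map from $N$ to a $k$-connective object is null: for $E\otimes Q$ one can take $k=1$.

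Choose a map $\bigoplus_{i\in I}E\otimes Q_i\to N$ that is surjective on $\pi_0$. For $J\subset I$ finite let $N_J$ be the cofibre of its restriction to the summands in $J$. Then $\varinjlim_J\pi_0N_J=0$. By compactness $N\to\pi_0N_J$ vanishes for some $J$, which forces $\pi_0N_J=0$. We get a map $q\colon P=E\otimes Q\to N$ that is surjective on $\pi_0$.

As $\Psi N$ is nuclear, the adjoint $Q\to\Psi N$ of $q$ is given by a class in $\pi_0(Q^\vee\otimes\Psi N)(*)$. The map $\Psi P\to\Psi N$ has connective fibre, so the class lifts to $\pi_0(Q^\vee\otimes\Psi P)(*)$. The lift defines $u\colon P\to P$ with $qu\simeq q$. Hence $q$ factors through $F=\cofib(1-u)$, which is connective and lies in $\langle E\rangle$ by Lemma \ref{lem:fred}. The cofibre $N^{(1)}$ of $F\to N$ is smooth and $1$-connective.

Repeating the argument, we obtain $N\to N^{(k)}$ with $N^{(k)}$ being $k$-connective and with fibre in $\langle E\rangle$. This map is null, so $N$ is a retract of the fibre.
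\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:limit} and Theorem \ref{thm:level} we have $\Sm(X_{dR,S}/S)=\varprojlim_n\langle E_n\rangle$. The functor $\Hom(E_n,-)$ is an equivalence $\langle E_n\rangle\simeq\Perf(D_n)$. The transition functor sends $E_{n+1}$ to $E_n$, so it corresponds to $-\otimes_{D_{n+1}}D_n$. With $M_n=\Hom(E_n,\rho_{n*}N)$, Proposition \ref{prop:limit} gives
\[
\Gamma(X,h_\infty^!N)=\Hom(E_\infty,N)=\varprojlim_nM_n .\qedhere
\]
\end{proof}

\begin{remark}
Serre duality \cite[Theorem 1.0.4]{RC} gives $\bD E_\infty\simeq E_\infty[d]$. For $N$ smooth it follows that $\Gamma(X,h_\infty^!\bD N)=\Hom(N,\bD E_\infty)\simeq\varprojlim_n\Hom_{D_n}(M_n,D_n)[d]$. This is the usual formula for the dual of a $D$-module.
\end{remark}

\subsection{Smooth rigid spaces}

Let $X$ be a smooth rigid space over $K$. A small affinoid $U\subset X$ is a Banach chart by \cite[Proposition 1.7.1]{Hub}, and its affinoid subdomains are again small. We use the following results of \cite[\S\S4, 6--9]{AW}; for fields that are not discretely valued see \cite[\S4]{Ard} and \cite[\S2]{Bode}.
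\begin{itemize}
\item[(a)] For large $n$, the ring $D_n(U)$ is noetherian and flat over $D_{n+1}(U)$ on both sides. Thus $\Dcap(U)=\varprojlim D_n(U)$ is a Fr\'echet--Stein algebra.
\item[(b)] For an affinoid subdomain $V\subset U$ and large $n$, the ring $D_n(V)$ is flat over $D_n(U)$ on both sides.
\item[(c)] Coadmissible $\Dcap_X$-modules form a stack. Its value on $U$ is the category of coadmissible $\Dcap(U)$-modules, and restriction to $V$ is $(M_n)\mapsto(M_n\otimes_{D_n(U)}D_n(V))$.
\end{itemize}
Moreover, a compatible system $(M_n)$ of finitely generated modules has no higher limits, and it is recovered from its limit by base change \cite[\S3]{ST}.

Bode \cite{Bode25} proved that the $D_n$ have finite global dimension on a suitable covering, and quotes a sharper bound due to Pe\~na. We include a short argument valid for every small affinoid.

\begin{lemma}\label{lem:reg}
For $U=\Spa A$ small and $n$ large, $\Perf(D_n(U))=\Coh(D_n(U))$.
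\end{lemma}

\begin{proof}
Put $D=D_n(U)$ and $\xi_i=p^n\partial_i$. As $D$ is noetherian, it suffices to show that a finitely generated right module $M$ has finite flat dimension. Give $M$ its canonical Banach topology.

The operators $m\otimes x\mapsto m\xi_i\otimes x-m\otimes\xi_ix$ are well defined, commuting, $D$-linear endomorphisms of $M\hot_AD=M\langle\xi_1,\dots,\xi_d\rangle$. Their Koszul complex resolves $M$. Indeed, the $\xi_i$ act on $M$ by commuting power bounded operators, so a translation of the variables turns it into the Koszul complex of the variables.

Choose a finite resolution $F_\bullet\to A$ by finite projective modules over the regular ring $A\hot_KA$. Its terms are projective Banach modules over the first factor, so it splits continuously over that factor. Hence
\[
M\hot_AF_\bullet\hot_AD=(M\hot_AF_\bullet)\langle\xi_1,\dots,\xi_d\rangle
\]
resolves $M\hot_AD$. Its terms are direct summands of finite sums of $M\hot_KD$. Since $M$ is of countable type over $K$, they are direct summands of the module $c_0(D)$ of null sequences. This module is flat: on finitely generated left modules $M'$ we have $c_0(D)\otimes_DM'=c_0(M')$, which is exact by the open mapping theorem.
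\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Theorem \ref{thm:A} and Lemma \ref{lem:reg}.

Let $U$ be small and $E_U=h_*1\in\Mod(U_{dR})$. By Proposition \ref{prop:limit} and Lemma \ref{lem:ring} we have $\End(E_U)=\Dcap(U)$ as topological rings. This identification does not depend on the coordinates. Indeed, it sends an operator $P$ of finite order to the endomorphism adjoint to the functional $a\otimes b\mapsto aP(b)$ on $\cO(U\times_{U_{dR}}U)$, and such operators are dense.

By (a), the transition functors of $\varprojlim_n\Coh(D_n(U))$ are $t$-exact. So $\Sm(U_{dR}/K)$ has a $t$-structure whose heart is the category of coadmissible right $\Dcap(U)$-modules. The vanishing of higher limits gives
\[
\pi_i\Gamma(U,h^!N)=\pi_i\Hom(E_U,N)=\varprojlim_n\pi_iM_n .
\]
These are the homology objects of $N$. In particular neither the $t$-structure nor the description of its heart depends on the coordinates.

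Let $V\subset U$ be an affinoid subdomain, with the same coordinates. For large $n$ the inclusion is $H_n$-equivariant. Pullback along $V/H_n\to U/H_n$ preserves $E_n$, induces the restriction $D_n(U)\to D_n(V)$, and commutes with $\rho_{n*}$ by (S3). So restriction of smooth objects corresponds to $(M_n)\mapsto(M_n\otimes_{D_n(U)}D_n(V))$. It is $t$-exact by (b), and on hearts it is the restriction in (c). Smooth objects satisfy analytic descent by (S2) and \cite[Theorem 5.2.10]{RC}. Hence the $t$-structures and the equivalences of hearts glue, which proves (2).
\end{proof}

\subsection{Arbitrary morphisms}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $i\colon X\to P=\DD^d_Y$ be defined on $\pi_0$ by $\phi_1,\dots,\phi_r$, scaled so that they give a map $P\to\DD^r$. De Rham stacks depend only on $\pi_0$ and commute with finite limits. So $i_{dR}\colon X_{dR,Y}\to P_{dR,Y}$ is a base change of the zero section $*\to\DD^r_{dR}$. The latter is a cohomologically proper monomorphism \cite[Lemma 5.2.8]{RC}. Thus $i_{dR*}$ is fully faithful, and its image is by definition the category of objects supported on $X$. Part (1) follows from Lemma \ref{lem:closed} and Theorem \ref{thm:A}.

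In (2), the map $Y\to Y_{dR}$ is a $\mathscr D$-cover by \cite[Theorem 1.0.12(3)]{RC}, and we conclude by (S2).
\end{proof}

\begin{example}\label{ex:counter}
Let $\cR=\Zp[[t]][1/p]$, with $\Zp[[t]]$ profinite and the induced analytic structure. It is a bounded affinoid ring. Take $X=S=\AnSpec\cR$. Then $X_{dR,S}=S$, every $D_n$ is $\cR(*)$, and the smooth objects are the dualizable ones.

On $P=\cR\otimes\ell=(\prod_{i\geq1}\Zp[[t]])[1/p]$ consider the diagonal operator $u=(t^i/p)_i$. It is of trace class, because $(t^ie_i^\vee)$ and $(e_i)$ are null sequences in $P^\vee$ and $P$. The object $F=\cofib(1-u)$ is compact. It is also the cofibre of $1-u$ on $P[u^{-1}]$, so it is a nuclear $\cR$-module. Hence it is dualizable \cite[Lecture IX]{CS22}. However
\[
\pi_0F=\Big(\prod_{i\geq1}\Zp[[t]]/(p-t^i)\Big)[1/p]
\]
has the infinitely many associated primes $(p-t^i)$ in the noetherian ring $\cR(*)$. So $F$ is not perfect, and the conclusion of Theorem \ref{thm:A} fails for this base.
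\end{example}

\section{Singular rigid spaces}\label{s:sing}

We prove Theorem \ref{thm:D} by descent along blow-ups. For algebraic de Rham cohomology this method goes back to Hartshorne \cite{Har}. Guo \cite{Guo} applied it to crystals in vector bundles on rigid spaces, and Ardakov, Bode and Wadsley \cite{ABW} used resolution of singularities to prove related coadmissibility results. Here we need descent with arbitrary solid coefficients.

\subsection{Descent along blow-ups}

Write $X_\bullet$ for either $X_{dR}$ or $X^{\alg}_{dR}$. Both constructions depend only on $\pi_0$ and commute with finite limits, so they preserve fibre products of rigid spaces. A morphism to $X$ is \emph{projective} if it factors through a closed immersion into some $\mathbb P^r_X$.

\begin{lemma}\label{lem:proj}\leavevmode
\begin{enumerate}
\item If $a\colon W\to X$ is projective, then $a_{dR}$ is co-smooth and $a^{\alg}_{dR}$ is cohomologically smooth.
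\item Pullback along $X\to X_\bullet$ is conservative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\mathbb P^r_X\to X$ this is contained in \cite[Theorems 5.2.10 and 5.1.12]{RC}. A closed immersion gives locally a base change of $*\to\DD^r_\bullet$. This map is cohomologically proper in the analytic case and cohomologically \'etale in the algebraic case \cite[Lemmas 5.2.8 and 5.1.10]{RC}.

(2) The analytic case follows from \cite[Theorem 1.0.12(3)]{RC}. In the algebraic case we may assume that $X$ is defined in a polydisc $P$ by $\phi_1,\dots,\phi_r$. Then $X^{\alg}_{dR}$ is covered by the formal completion of $P$ along $X$ \cite[Propositions 5.1.2 and 5.1.4]{RC}. This is the colimit of the spectra of the rings $B_k=\cO(P)/^{\mathbb L}(\phi_1^k,\dots,\phi_r^k)$. Each $B_k$ is a finite extension of shifts of $\cO(X)$-modules. So a $B_k$-module whose base change to $\cO(X)$ vanishes is zero.
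\end{proof}

A \emph{blow-up square} over $X$ consists of a projective morphism $\pi\colon X'\to X$ and a Zariski closed subspace $Y\subset X$ such that $\pi$ is an isomorphism over $X\setminus Y$. Put $Y'=Y\times_XX'$. For a rigid space $W$ over $X$, let $a_W\colon W_\bullet\to X_\bullet$ be the induced map.

\begin{proposition}\label{prop:exc}
For every blow-up square and every $M\in\Mod(X_\bullet)$, the natural map
\[
M\longrightarrow a_{X'*}a_{X'}^*M\times_{a_{Y'*}a_{Y'}^*M}a_{Y*}a_Y^*M
\]
is an equivalence.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:proj}(1). In the analytic case $a_{W*}a_W^*M=a_{W*}1\otimes M$ for $W$ projective over $X$. In the algebraic case $a_W^*$ has the left adjoint $a_{W\natural}=a_{W!}(-\otimes a_W^!1)$, and $a_{W*}a_W^*M=\iHom(a_{W\natural}1,M)$. So the proposition is equivalent to the vanishing of one object $\Xi\in\Mod(X_\bullet)$, the total cofibre of the square formed by the $a_{W*}1$, respectively the $a_{W\natural}1$, for $W=X,X',Y,Y'$. The formation of $\Xi$ commutes with base change in $X$.

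We claim that pullback from $X_\bullet$ to $X'_\bullet\sqcup Y_\bullet$ is conservative. By Lemma \ref{lem:proj}(2) it suffices to treat pullback along $X'\sqcup Y\to X$, with $X$ affinoid. Let $F\in\Mod(X)$ vanish on $X'$ and on $Y$. The morphism $\pi$ is co-smooth, since $\mathbb P^r_X$ has a finite closed cover by affinoids with the analytic structure induced from $X$; see (S3) and \cite[Lemma 3.2.9]{RC}. Thus $F\otimes\pi_*\cO_{X'}=\pi_*\pi^*F=0$. By Kiehl's finiteness theorem, the cofibre of $\cO_X\to\pi_*\cO_{X'}$ is bounded with coherent homology supported on $Y$. It is a finite extension of shifts of $\cO_Y$-modules, so its tensor product with $F$ vanishes too. Hence $F=0$.

After base change to $Y$, two parallel arrows of the square become isomorphisms, so $a_Y^*\Xi=0$. It remains to see that $a_{X'}^*\Xi=0$. If $\pi$ is a closed immersion this holds for the same reason, and the proposition is proved in that case.

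In general, after base change to $X'$ we may assume that $\pi$ has a section $s$. It is a closed immersion, and $(s,Y')$ is a blow-up square over $X'$ with $s^{-1}(Y')=Y$. Apply $W\mapsto a_{W*}a_W^*M$ to the diagram
\[
\begin{array}{ccccc}
Y&\longrightarrow&Y'&\longrightarrow&Y\\
\downarrow&&\downarrow&&\downarrow\\
X&\xrightarrow{\ s\ }&X'&\xrightarrow{\ \pi\ }&X.
\end{array}
\]
The left square becomes cartesian by the case already proved. The outer rectangle becomes cartesian because its horizontal arrows are identities. Hence so does the right square.
\end{proof}

\subsection{Comparison with algebraic $D$-modules}

\begin{proof}[Proof of Theorem \ref{thm:D}]
All the assertions are local on $X$. For smooth $X$ they are contained in \cite[Theorem 1.0.12(5) and (7)]{RC}. If $X$ is closed in a polydisc $P$, then $g$ factors as
\[
X^{\alg}_{dR}\to P^{\alg}_{dR}\times_{P_{dR}}X_{dR}\to X_{dR}.
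\]
The two maps are base changes of $X^{\alg}_{dR}\to P^{\alg}_{dR}$ and $P^{\alg}_{dR}\to P_{dR}$, so $g$ admits $!$-functors.

We claim that the other assertions hold for $X$ if they hold for $X'$, $Y$ and $Y'$ in a blow-up square. Write $a_W$ for the maps of analytic de Rham stacks, $b_W$ for those of algebraic de Rham stacks, and $g_W$ for the comparison map of $W$. Let $\varprojlim_W$ denote the fibre product over $W=X',Y,Y'$.

Proposition \ref{prop:exc} gives $1=\varprojlim_Wa_{W*}1$. Each $a_{W*}1$ is smooth by Lemma \ref{lem:proj}(1) and (S3), so $1$ is smooth. For $M\in\Mod(X^{\alg}_{dR})$ the same proposition gives
\[
g_*M=\varprojlim_W g_*b_{W*}b_W^*M=\varprojlim_W a_{W*}g_{W*}b_W^*M .
\]
Each of the three functors $a_{W*}g_{W*}b_W^*$ satisfies the projection formula over $\Mod(X_{dR})$. Since the limit is finite, so does $g_*$. For $M=1$ we find $g_*1=\varprojlim_Wa_{W*}1=1$. This proves the claim.

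We conclude by induction on the dimension, with $X$ affinoid. The blow-up square with $X'=\emptyset$ and $Y=X_{\mathrm{red}}$ reduces us to the case where $X$ is reduced. The ring $\cO(X)$ is excellent of characteristic zero. By \cite{Tem} its spectrum has a regular blow-up that is an isomorphism over the regular locus. Its analytification is a projective morphism $X'\to X$ with $X'$ smooth over $K$. Together with the singular locus $Y$ it forms a blow-up square in which $Y$ and $Y'$ have smaller dimension than $X$.
\end{proof}

\begin{remark}
Theorem \ref{thm:D}(2) does not extend to arbitrary morphisms. For the inclusion of the origin in the unit disc, the map of relative de Rham stacks is $\widehat{\GG}_a\to\GG_a^\dagger$, and the pushforward of the unit is $K[[T]]\neq K\{T\}^\dagger$.
\end{remark}

\end{document}
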